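\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-local Poisson structures on the circle and on the line]
{Poisson brackets on the circle and on the line\\
for non-local Poisson vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

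\begin{document}

\begin{abstract}
We prove that every non-local Poisson structure with rational coefficients,
in the sense of Poisson vertex algebras, defines a Poisson algebra of
functionals on the circle. On the line the Jacobi identity holds up to a
boundary term, which we compute. This classifies the boundary conditions
which give a Poisson bracket. We show that Dorfman's operator needs an
$r$-matrix correction, and that no real correction exists for the vector
mKdV operator with three or more components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H(\partial)$ be a skewadjoint matrix differential operator whose
coefficients depend on $u=(u_1,\dots,u_\ell)$ and its derivatives. The formula
\begin{equation}\label{eq:bracket}
\{f,g\}=\int\frac{\delta g}{\delta u}\cdot H(\partial)\frac{\delta f}{\delta u}\,dx
\end{equation}
defines a skewsymmetric bracket of functionals of $u(x)$. It satisfies the
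Jacobi identity exactly when the $\lambda$-bracket
$\{{u_i}_\lambda u_j\}=H_{ji}(\lambda)$ defines a Poisson vertex algebra (PVA)
\cite{BDSK09}. Thus, for local operators, the analytic and the algebraic
notions of a Poisson structure agree.

For non-local operators the two notions have been developed separately.
Maltsev and Novikov \cite{MN01} studied \emph{weakly non-local} operators,
whose non-local part is a finite sum of terms $w_a\partial^{-1}\circ w_b^T$.
They work on the line and give $\partial^{-1}$ the kernel
$\frac12\sgn(x-y)$; see also \cite{Ont19}. De Sole and Kac \cite{DSK13} treated
all rational matrix pseudodifferential operators, by requiring a Jacobi
identity in a space of formal series. Their class is much larger, and it
contains the operators produced by Dirac reduction \cite{DSKV14}. However,
their theory provides \eqref{eq:bracket} only as a Lie bracket on certain
special local functionals, and no space of functions appears in it.

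Does a non-local Poisson structure in the sense of \cite{DSK13} define a
Poisson bracket on a space of functions? As far as we are aware, the only
comparison available is that of Casati, Lorenzoni and Vitolo \cite{CLV20}. It
is limited to weakly non-local operators, and it concludes that the two
notions are equivalent. This conclusion needs a restriction. The identity
$\frac1{\lambda\mu}=\frac1{\lambda(\lambda+\mu)}+\frac1{\mu(\lambda+\mu)}$
allows cancellations in the algebraic Jacobi identity, while its counterpart
$\sgn(x-y)\sgn(x-z)+\text{cyclic}=1$ has a non-zero right hand side.

In this paper we answer the question, for operators whose coefficients are
rational functions of $u$ and its derivatives.
\begin{enumerate}[(1)]
\item
On the circle, every non-local Poisson structure makes its Hamiltonian
functionals a Poisson algebra. If the operator can be applied to all periodic
functions, then every functional with a smooth gradient is Hamiltonian, and the
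analytic and algebraic Jacobi identities are equivalent
(Theorem \ref{thm:circle}).
\item
On the line, we consider weakly non-local operators, and all rational operators
whose non-local part vanishes on a constant background, in the sense of
Section \ref{sec:bc}. A boundary condition is a Lagrangian subspace in the
double of a finite-dimensional algebra $\mf g$. It gives a Poisson bracket if
and only if $H$ is a Poisson structure and the subspace is a subalgebra
(Theorem \ref{thm:line}).
\item
For a weakly non-local Poisson structure, $\mf g$ is the span of the $w_a$'s,
and it is a Lie algebra with an invariant bilinear form. The kernel
$\frac12\sgn(x-y)$ gives a Poisson bracket only if $\mf g$ is abelian. If the
form is definite and $\mf g$ is not abelian, no boundary condition does
(Corollary \ref{cor:weak}).
\end{enumerate}

The proofs use Dirac's formula \cite{Dir50} in the opposite direction. In
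\cite{DSKV14} this formula produces a non-local operator as a Schur complement.
We write an arbitrary skewadjoint rational operator as a Schur complement with
respect to a \emph{first order} block. The formal Jacobi identity then becomes
an identity between differential expressions (Theorem \ref{thm:local}), which
can be evaluated on functions.

Several ingredients have precedents. The treatment of the inverse block in the
Jacobi identity follows \cite[Lem.3.9]{DSK13} and \cite{DSKV14}. The
construction of the block is a version of Kalman's realization theory
\cite{Kal63}, and its auxiliary variables are the non-local variables of
\cite{KKV04,LV20}. Involutivity of the graph of $H$ is the viewpoint of Dirac
structures \cite{Dor93,DSK13}. The need for an $r$-matrix is known for
particular exchange algebras \cite{Gaw91,MSTS08}, and the defect in (3) is of
the kind found on quasi-Poisson manifolds \cite{AKM02}. The commutativity of the
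$w_a$'s for brackets with the sign kernel is due to Maltsev, see \cite{MN01}.

The base field is $\mb R$, and all functions of $x$ are smooth.

\section{Non-local Poisson structures}

Let $R=\mb R[u_i^{(n)}\mid 1\le i\le\ell,\ n\in\mb Z_+]$, with
$\partial u_i^{(n)}=u_i^{(n+1)}$, and let $\mc K$ be its field of fractions. We
work over $\mc V=R[\Delta^{-1}]$, where $0\neq\Delta\in R$. The derivative of a
non-constant element of $\mc K$ has higher differential order than the element
itself, so the kernel of $\partial$ on $\mc K$ is $\mb R$. For an $\ell$-vector
$Y$ and $g\in\mc V$ we let
$$
Y(g)=\sum_{i,n}\frac{\partial g}{\partial u_i^{(n)}}\,\partial^nY_i\,.
$$
This derivation commutes with $\partial$. If $A$ is a differential operator,
$A_Y$ is obtained by applying $Y$ to its coefficients.

Let $H\in\Mat_{\ell\times\ell}\mc V((\partial^{-1}))$ be skewadjoint and
\emph{rational}, i.e. $H\circ s$ is a differential operator for some non-zero
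scalar $s\in\mc K[\partial]$. The Master Formula of \cite{DSK13} associates a
$\lambda$-bracket to $H$. We only need two cases of it:
\begin{align}
\{{u_i}_\lambda g\}&=\sum_{l,n}\frac{\partial g}{\partial u_l^{(n)}}
(\lambda+\partial)^nH_{li}(\lambda)\,,\label{eq:m1}\\
\{g_\nu u_k\}&=\sum_{l,n}H_{kl}(\nu+\partial)(-\nu-\partial)^n
\frac{\partial g}{\partial u_l^{(n)}}\,.\label{eq:m2}
\end{align}
Put $\nu=\lambda+\mu$ and
$\mc V_{\lambda,\mu}=\mc V[[\lambda^{-1},\mu^{-1},\nu^{-1}]][\lambda,\mu]$.
By \cite[Sec.2.1]{DSK13}, this is an algebra, it is stable under
$A(\nu+\partial)$ for every $A\in\mc V((\partial^{-1}))$, and geometric
expansion embeds it in each of the spaces
\begin{equation}\label{eq:spaces}
\mc V((\lambda^{-1}))((\mu^{-1}))\,,\qquad
\mc V((\mu^{-1}))((\lambda^{-1}))\,,\qquad
\mc V((\nu^{-1}))((\lambda^{-1}))\,.
\end{equation}

\begin{definition}[\cite{DSK13}]
The operator $H$ is a \emph{(non-local) Poisson structure} if, for all $i,j,k$,
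\begin{equation}\label{eq:jacobi}
\{{u_i}_\lambda\{{u_j}_\mu u_k\}\}-\{{u_j}_\mu\{{u_i}_\lambda u_k\}\}
-\{\{{u_i}_\lambda u_j\}_{\lambda+\mu}u_k\}=0
\quad\text{in }\mc V_{\lambda,\mu}\,.
\end{equation}
\end{definition}

The three terms are computed in the three spaces \eqref{eq:spaces},
respectively. By \cite[Thm.4.8]{DSK13} they lie in $\mc V_{\lambda,\mu}$, and
\eqref{eq:jacobi} holds if and only if $\mc V$ is a non-local PVA. This
condition is not affected by replacing $\Delta$ with a multiple.

\section{Dirac presentations of rational operators}

\begin{definition}
A \emph{Dirac presentation} of $H$ over $\mc V$ is an expression
\begin{equation}\label{eq:pres}
H=P+W^TC^{-1}\circ W\,,\qquad C=\eta\partial+m\,,
\end{equation}
where $P\in\Mat_{\ell\times\ell}\mc V[\partial]$ is skewadjoint,
$W\in\Mat_{d\times\ell}\mc V$, $\eta\in GL_d(\mc V)$,
$m\in\Mat_{d\times d}\mc V$, and $C$ is skewadjoint.
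\end{definition}

Skewadjointness of $C$ means that $\eta=\eta^T$ and $m+m^T=\partial\eta$. If
$\langle\varphi,\psi\rangle=\varphi^T\eta\psi$ and $\nabla=\eta^{-1}C$, it can
be written as
\begin{equation}\label{eq:metric}
\partial\langle\varphi,\psi\rangle
=\langle\nabla\varphi,\psi\rangle+\langle\varphi,\nabla\psi\rangle\,.
\end{equation}
Let $v_1,\dots,v_\ell$ be the columns of $\eta^{-1}W$. We call the presentation
\emph{minimal} if the vectors $\nabla^nv_i$, $n\in\mb Z_+$, span $\mc K^d$ over
$\mc K$.

Denote by $\Res$ the coefficient of $\partial^{-1}$. For $v\in\mc K^d$ we have
$\nabla^{-1}\circ v\circ\partial=v-\nabla^{-1}\circ(\nabla v)$, and therefore
\begin{equation}\label{eq:res}
\Res\big(\nabla^{-1}\circ v\circ\partial^n\big)=(-\nabla)^nv\,,\qquad n\in\mb Z_+\,.
\end{equation}

\begin{proposition}\label{prop:pres}
Let $H$ be skewadjoint and rational.
\begin{enumerate}[(a)]
\item
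After replacing $\Delta$ by a multiple, $H$ has a minimal Dirac presentation.
\item
Two minimal presentations have the same $P$, and they are related by
$C=g^T\widetilde C\circ g$, $W=g^T\widetilde W$, for some $g\in GL_d(\mc K)$.
\end{enumerate}
\end{proposition}
\begin{proof}
View the columns $\mc K[\partial]^\ell$ as a vector space over $\mc K$ by right
multiplication, and let
$$
(a,b)=\Res(a^*Hb)\,,\qquad \nabla a=-a\circ\partial\,.
$$
For a scalar pseudodifferential operator $A$ and $f,g\in\mc K$ we have
$\Res(fA\circ g)=fg\Res A$, $\Res A^*=-\Res A$ and
$\Res[\partial,A]=\partial\Res A$. Hence the form is $\mc K$-bilinear and
symmetric, and $\nabla$ is a connection satisfying \eqref{eq:metric}. The
radical of the form is then $\nabla$-stable. It contains
$s\mc K[\partial]^\ell$, so it has finite codimension $d$.

Identify the quotient by the radical with $\mc K^d$. Let $\eta$ be the Gram
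matrix, let $C=\eta\nabla$, let $v_i$ be the class of the $i$-th standard
column $e_i$, and let $W=\eta(v_1,\dots,v_\ell)$. By \eqref{eq:res},
\begin{equation}\label{eq:hankel}
\Res\big((W^TC^{-1}W)_{ij}\partial^n\big)
=\langle v_i,(-\nabla)^nv_j\rangle=\Res(H_{ij}\partial^n)\,.
\end{equation}
Thus $P=H-W^TC^{-1}W$ is a differential operator. It is skewadjoint, and the
$\nabla^nv_i$ span $\mc K^d$ by construction. Inverting $\det\eta$ and all
denominators gives (a).

Equation \eqref{eq:hankel} holds for every presentation. Together with
\eqref{eq:metric}, it shows that $H$ determines all the products
$\langle\nabla^kv_i,\nabla^nv_j\rangle$. In a minimal presentation these vectors
span a non-degenerate space, so their products determine their linear
relations. Hence $\nabla^nv_i\mapsto\widetilde\nabla^n\widetilde v_i$ extends to
an isometry $g$ intertwining the connections. This proves (b).
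\end{proof}

From now on we fix a minimal presentation. The operator \eqref{eq:pres} is the
Schur complement of $C$ in a skewadjoint differential operator $L$, whose second
block column we call $E$:
$$
L=\begin{pmatrix}P&W^T\\-W&C\end{pmatrix},\qquad
E=\begin{pmatrix}W^T\\C\end{pmatrix}.
$$

\begin{definition}
A pair $\theta=(\xi,\varphi)$ of an $\ell$-vector and a $d$-vector is a
\emph{lift} of $\xi$ if $E^*\theta=W\xi-C\varphi=0$. In this case
$L\theta=(X,0)$, where $X=P\xi+W^T\varphi$.
\end{definition}

Lifts $\theta_1,\theta_2,\dots$ will have components $\xi_i,\varphi_i$ and
vectors $X_i$. Let $p$ be the bilinear differential expression such that
$\xi\cdot P\zeta+\zeta\cdot P\xi=\partial p(\xi,\zeta)$. For a lift $\theta$ and
arbitrary $\chi,\zeta$, equation \eqref{eq:metric} and the definition of $L$ give
\begin{equation}\label{eq:green}
\theta\cdot E\chi=\partial\langle\varphi,\chi\rangle\,,\qquad
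\theta\cdot L(\zeta,0)=-X\cdot\zeta+\partial p(\xi,\zeta)\,.
\end{equation}

\begin{lemma}\label{lem:inverse}
There is a matrix differential operator $U$ over $\mc K$ such that $UE=1$.
\end{lemma}
\begin{proof}
The products $\langle v_i,\chi\rangle$ are the entries of $W^T\chi$, and
$\langle\nabla v,\chi\rangle=\partial\langle v,\chi\rangle-v\cdot C\chi$. By
induction, each $\langle\nabla^nv_i,\chi\rangle$ is a linear differential
expression in $E\chi$. By minimality, so is $\chi$.
\end{proof}

We fix $U$ and a common denominator $\Delta_1\in R$ of its coefficients.

\section{The Jacobi identity in local form}

\subsection{Bilinear expressions in lifts}

Let $N$ be the free $\mc V$-module whose basis consists of the entries of
$\varphi$ and of $\xi^{(n)}$, $n\in\mb Z_+$. Extend $\partial$ to $N$ by
$\partial\xi^{(n)}=\xi^{(n+1)}$ and $\partial\varphi=\eta^{-1}(W\xi-m\varphi)$.
Elements of $N\otimes_{\mc V}N$ are the bilinear differential expressions in two
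lifts $\theta_1,\theta_2$. We write $N_{\mc K}=\mc K\otimes_{\mc V}N$.

Moving all derivatives off $Y$ defines a bilinear differential expression
$\Gamma$ and a trilinear one $q$ such that
\begin{equation}\label{eq:Gamma}
\theta_2\cdot L_Y\theta_1=Y\cdot\Gamma(\theta_1,\theta_2)
+\partial q(Y,\theta_1,\theta_2)\,.
\end{equation}
Since $L_Y$ is skewadjoint, $\Gamma$ is skewsymmetric. Define
$B\in(N\otimes N)^{\ell+d}$ by
\begin{equation}\label{eq:B}
B(\theta_1,\theta_2)=L_{X_1}\theta_2-L_{X_2}\theta_1
-L\big(\Gamma(\theta_1,\theta_2),0\big)\,.
\end{equation}
From \eqref{eq:green}, \eqref{eq:Gamma} and the skewadjointness of $L_{X_2}$ we
get, for any three lifts,
\begin{equation}\label{eq:cyclic}
\theta_3\cdot L_{X_1}\theta_2+\theta_1\cdot L_{X_2}\theta_3
+\theta_2\cdot L_{X_3}\theta_1
=\theta_3\cdot B(\theta_1,\theta_2)+\partial T\,,
\end{equation}
where
\begin{equation}\label{eq:T}
T=p_{X_2}(\xi_1,\xi_3)+\varphi_1^T\eta_{X_2}\varphi_3
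+q(X_3,\theta_1,\theta_2)+p\big(\xi_3,\Gamma(\theta_1,\theta_2)\big)\,.
\end{equation}

Let $e^{\lambda x}$ be a symbol with
$\partial e^{\lambda x}=\lambda e^{\lambda x}$. For given $i,j$ consider the
formal lifts
\begin{equation}\label{eq:formal}
\theta_1=\big(e_i,\,C^{-1}(\lambda+\partial)We_i\big)e^{\lambda x}\,,\qquad
\theta_2=\big(e_j,\,C^{-1}(\mu+\partial)We_j\big)e^{\mu x}\,.
\end{equation}
They have $X_1=H(\lambda)e_ie^{\lambda x}$ and $X_2=H(\mu)e_je^{\mu x}$.
Substituting them in $b\in N_{\mc K}\otimes N_{\mc K}$ gives an element
$b^{ij}\in\mc K_{\lambda,\mu}e^{\nu x}$. This substitution commutes with
$\partial$.

\begin{lemma}\label{lem:inj}
If $b^{ij}=0$ for all $i,j$, then $b=0$.
\end{lemma}
\begin{proof}
An element $a(\partial)\xi+\langle c,\varphi\rangle$ of $N_{\mc K}$, evaluated
on the $\ell$ lifts $\theta_1$ in \eqref{eq:formal}, gives the symbol of the row
$a(\partial)+c^T\eta\nabla^{-1}\circ(v_1,\dots,v_\ell)$. If this row vanishes,
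then $\langle c,\nabla^nv_i\rangle=0$ for all $i,n$ by \eqref{eq:res}. So $c=0$
and $a=0$. Hence $N_{\mc K}\to\mc K((\lambda^{-1}))^\ell$ is injective. The
claim follows, because the multiplication map
$\mc K((\lambda^{-1}))\otimes_{\mc K}\mc K((\mu^{-1}))
\to\mc K((\lambda^{-1}))((\mu^{-1}))$ is injective as well.
\end{proof}

\subsection{The structure identity}

\begin{theorem}\label{thm:local}
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item
$H$ is a Poisson structure.
\item
$B=EUB$ in $(N_{\mc K}\otimes N_{\mc K})^{\ell+d}$.
\item
There is $\gamma\in(N\otimes N)^d$ such that
\begin{equation}\label{eq:structure}
B(\theta_1,\theta_2)=E\gamma(\theta_1,\theta_2)\,.
\end{equation}
\end{enumerate}
The element $\gamma$ is unique and skewsymmetric. The implication
(iii)$\Rightarrow$(i) does not require minimality.
\end{theorem}
\begin{proof}
The operator $C$ is invertible on $\mc V_{\lambda,\mu}^de^{\nu x}$. It is also
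invertible if $\mc V_{\lambda,\mu}$ is replaced by any of the spaces
\eqref{eq:spaces}, and the inverses are compatible with the embeddings. On all
these spaces we let $\rho(\alpha,\beta)=\alpha-W^TC^{-1}\beta$. Then
\begin{equation}\label{eq:rho}
\ker\rho=\operatorname{im}E\,,\qquad\rho\big(L(\zeta,0)\big)=H\zeta\,.
\end{equation}
We claim that the left hand side of \eqref{eq:jacobi}, multiplied by
$e^{\nu x}$, is the $k$-th entry of $\rho(B^{ij})$.

Let $\theta_1,\theta_2$ be as in \eqref{eq:formal}. By \eqref{eq:m1}, the first
term of \eqref{eq:jacobi} is given by the vector $X_1(X_2)$, where $X_1$ acts on
the coefficients of the series in $\mu$. Apply this derivation to
$L\theta_2=(X_2,0)$. Since $\xi_2$ does not depend on $u$, we get
$$
L_{X_1}\theta_2+E\,X_1(\varphi_2)=\big(X_1(X_2),0\big)\,.
$$
Hence $X_1(X_2)=\rho(L_{X_1}\theta_2)$. In the same way, the second term is
given by $\rho(L_{X_2}\theta_1)$.

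By \eqref{eq:m2}, the third term is given by $HZ$, where
$$
Z_l=\sum_n(-\partial)^n\Big(\frac{\partial H_{ji}(\lambda)}{\partial u_l^{(n)}}
\,e^{\nu x}\Big)\,.
$$
Let $Y$ be a vector of new differential variables. Then $Z$ is the variational
derivative with respect to $Y$ of
$Y(H_{ji}(\lambda))e^{\nu x}=\xi_2\cdot Y(X_1)$, taken coefficientwise in
$\lambda$. Substitute $\mu=\nu-\lambda$ in $\varphi_2$ and expand in
$\mc V[\nu]((\lambda^{-1}))$. Applying $Y$ to $L\theta_1=(X_1,0)$, pairing with
$\theta_2$ and using \eqref{eq:green}, we find
\begin{equation}\label{eq:variation}
\xi_2\cdot Y(X_1)=\theta_2\cdot L_Y\theta_1
+\partial\langle\varphi_2,Y(\varphi_1)\rangle\,.
\end{equation}
Variational derivatives annihilate total derivatives, so \eqref{eq:Gamma} shows
that $Z$ is the expansion of $\Gamma^{ij}$. By \eqref{eq:rho}, the third term is
given by $\rho(L(\Gamma^{ij},0))$. The claim is proved, and (iii) implies (i) by
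\eqref{eq:rho}.

Assume (i). Then $B^{ij}=E\chi$ for some $\chi$, and therefore
$(EUB)^{ij}=EUE\chi=B^{ij}$. Lemma \ref{lem:inj} gives (ii).

Assume (ii) and let $\gamma=UB$. We must show that the coefficients $\gamma_t$
of $\gamma$, in the monomial basis of $(N\otimes N)^d$, lie in $\mc V$. Since
$C\gamma\in(N\otimes N)^d$ and $\eta$ is invertible over $\mc V$, we have
$$
\partial\gamma_t\in\mc V+\sum_{t'}\mc V\gamma_{t'}\,.
$$
Let $f\in R$ be an irreducible polynomial which does not divide $\Delta$. It
does not divide $\partial f$, which has higher differential order and no larger
degree. Suppose that the maximal order $n$ of a pole along $f$ of the
$\gamma_t$'s is positive. Then some $\partial\gamma_t$ has a pole of order
$n+1$, contradicting the last display. This proves (iii).

Finally, \eqref{eq:structure} forces $\gamma=UB$, and $B$ is skewsymmetric.
\end{proof}

\subsection{Testing on functions}

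Let $M$ be the circle $S^1$ or the line $\mb R$. We call
$u:M\to\mb R^\ell$ \emph{regular} if $\Delta(u)$ has no zeros. For a regular $u$
all the above operators, except $U$, become ordinary differential operators on
$M$. All identities in $N\otimes N$ can then be evaluated on smooth lifts.

Suppose that $\Delta_1(u)$ has no zeros on an open interval $I\subset M$. Let
$\zeta$ be a function on $M$ such that $E^*\zeta$ has compact support in $I$.
Since $E^*U^*=1$, the function
\begin{equation}\label{eq:Pi}
\Pi\zeta=\zeta-U^*E^*\zeta
\end{equation}
is a lift. It coincides with $\zeta$ outside the support of $E^*\zeta$.

We say that a set $\mc U$ of regular functions is \emph{ample} if it is
non-empty and if, for each $u\in\mc U$, it contains $u+Y$ for all small $Y$ in
any given finite-dimensional space of compactly supported functions. The jets of
any fixed order at a point $x_0$ of the elements of $\mc U$ then form an open
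set. In particular, no non-zero element of $R$ vanishes on all of them.

\begin{proposition}\label{prop:test}
Let $\mc U$ be ample. Suppose that
$\int\theta_3\cdot B(\theta_1,\theta_2)\,dx=0$ for all $u\in\mc U$ and all
compactly supported lifts $\theta_1,\theta_2,\theta_3$. Then $H$ is a Poisson
structure.
\end{proposition}
\begin{proof}
Fix $x_0$. Let $u\in\mc U$ be such that $\Delta_1(u)$ has no zeros on an
interval $I\ni x_0$. Taking $\theta_3=\Pi\zeta$, with $\zeta$ an arbitrary
function with compact support in $I$, we get
$\int\zeta\cdot(B-EUB)\,dx=0$. So $B-EUB$ vanishes on $I$, for all compactly
supported lifts $\theta_1,\theta_2$.

Any value of $\varphi(x_0)$ and any finite jet of $\xi$ at $x_0$ are attained by
a lift $\theta$ on $I$, since $C\varphi=W\xi$ is a linear ODE. If $c$ has compact
support in $I$ and equals $1$ near $x_0$, then $\Pi(c\theta)$ is a compactly
supported lift equal to $\theta$ near $x_0$. Hence all coefficients of $B-EUB$
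vanish at the jet of $u$ at $x_0$. As $\mc U$ is ample, they vanish in $\mc K$,
and Theorem \ref{thm:local} applies.
\end{proof}

\section{Poisson brackets on the circle}

Let $\mc U$ be a non-empty open set of regular functions in the Fr\'echet space
$C^\infty(S^1,\mb R^\ell)$. A map defined on $\mc U$ is called smooth if all its
iterated directional derivatives exist and are jointly continuous. We denote by
$Y(f)$ the derivative of $f$ in the direction $Y$. A functional
$f:\mc U\to\mb R$ \emph{has a smooth gradient} if $Y(f)=\int\xi_f\cdot Y\,dx$
for a smooth map $\xi_f:\mc U\to C^\infty(S^1,\mb R^\ell)$. All local
functionals have this property.

\begin{definition}
A functional $f$ with a smooth gradient is \emph{Hamiltonian} if $\xi_f$ has a
periodic lift $\theta_f=(\xi_f,\varphi_f)$ which depends smoothly on $u$. For
Hamiltonian $f,g$ we let $X_f=P\xi_f+W^T\varphi_f$ and
\begin{equation}\label{eq:circle}
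\{f,g\}=X_f(g)=\int\theta_g\cdot L\theta_f\,dx\,.
\end{equation}
\end{definition}

Since $L$ is skewadjoint, $X_f(g)=-X_g(f)$ for any choice of the lifts. The left
side does not involve $\varphi_g$, and the right side does not involve
$\varphi_f$. So the bracket is skewsymmetric and independent of the choices.

\begin{theorem}\label{thm:circle}
\begin{enumerate}[(a)]
\item
If $H$ is a Poisson structure, then the Hamiltonian functionals form a Poisson
algebra with the bracket \eqref{eq:circle}.
\item
Suppose that $C$ is invertible on periodic functions for all $u\in\mc U$. Then
every functional with a smooth gradient is Hamiltonian, and \eqref{eq:circle} is
the bracket \eqref{eq:bracket}. It satisfies the Jacobi identity if and only if
$H$ is a Poisson structure.
\end{enumerate}
\end{theorem}
\begin{proof}
Taking $\theta_{fg}=f\theta_g+g\theta_f$, we see that the Hamiltonian
functionals form an algebra and that the Leibniz rule holds. Differentiating
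\eqref{eq:circle} and using \eqref{eq:Gamma}, we get
\begin{equation}\label{eq:grad}
\begin{split}
Y(\{f,g\})&=\int\big(Y(\xi_g)\cdot X_f+\theta_g\cdot L_Y\theta_f
-X_g\cdot Y(\xi_f)\big)\,dx\\
&=\int Y\cdot\big(X_f(\xi_g)-X_g(\xi_f)+\Gamma(\theta_f,\theta_g)\big)\,dx\,.
\end{split}
\end{equation}
The second equality uses the symmetry of the second derivatives of $f$ and $g$.

Let $H$ be a Poisson structure, and put
$$
\theta=X_f(\theta_g)-X_g(\theta_f)
+\big(\Gamma(\theta_f,\theta_g),\gamma(\theta_f,\theta_g)\big)\,.
$$
It depends smoothly on $u$, because $\gamma$ has coefficients in $\mc V$. By
\eqref{eq:grad}, its first component is the gradient of $\{f,g\}$.
Differentiating $L\theta_g=(X_g,0)$ along $X_f$, and $L\theta_f=(X_f,0)$ along
$X_g$, we find
$$
L\theta=\big([X_f,X_g],0\big)-B(\theta_f,\theta_g)+E\gamma(\theta_f,\theta_g)
=\big([X_f,X_g],0\big)\,.
$$
Thus $\{f,g\}$ is Hamiltonian, with lift $\theta$ and vector field $[X_f,X_g]$.
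Applying this vector field to a third Hamiltonian functional gives the Jacobi
identity. This proves (a).

In (b) we can take $\varphi_f=C^{-1}W\xi_f$, which is smooth in $u$ by the
variation of constants formula. It remains to prove the ``only if'' statement.
For the linear functionals $l_i=\int\xi_i\cdot u\,dx$, equations \eqref{eq:grad}
and \eqref{eq:cyclic} give
$$
\{l_1,\{l_2,l_3\}\}+\text{cyclic}=\int\theta_3\cdot B(\theta_1,\theta_2)\,dx\,.
$$
We conclude by Proposition \ref{prop:test}.
\end{proof}

\section{Poisson brackets on the line}

\subsection{Boundary conditions}\label{sec:bc}

We treat the following two situations.
\begin{enumerate}[(I)]
\item
There is a constant function $u_0$ with $\Delta(u_0)\neq0$ and $W(u_0)=0$. The
phase space $\mc P$ consists of the regular $u$ such that $u-u_0$ has compact
support. We let $C_0=C(u_0)$.
\item
The operator is \emph{weakly non-local}, i.e. $C=\eta\partial$ with $\eta$
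constant. The phase space $\mc P$ consists of all regular $u$ on $\mb R$, and we
assume that it is not empty. We let $C_0=C$.
\end{enumerate}
In case (I) the operator $C$ may depend on $u$ in an arbitrary way. The
condition $W(u_0)=0$ ensures that $X=P\xi+W^T\varphi$ has compact support
whenever $\xi$ does.

Let $\mf g$ be the $d$-dimensional space of solutions of $C_0\varphi=0$ on
$\mb R$. By \eqref{eq:metric}, $\langle\cdot\,,\cdot\rangle$ defines a
real-valued non-degenerate form on $\mf g$. We endow $\mf d=\mf g\oplus\mf g$
with the form
$$
\big((a_-,a_+)\,\big|\,(b_-,b_+)\big)
=\langle a_+,b_+\rangle-\langle a_-,b_-\rangle\,.
$$
Let $u\in\mc P$, and let $\theta$ be a lift of a compactly supported $\xi$. Near
$\pm\infty$ its component $\varphi$ coincides with elements
$\varphi_\pm\in\mf g$. We write $\hat\theta=(\varphi_-,\varphi_+)\in\mf d$. The
boundary values of the lifts of $\xi=0$ form a $d$-dimensional subspace
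$\mf s_u\subset\mf d$, which is the graph of the monodromy of $C$.

\begin{definition}
A \emph{boundary condition} is a Lagrangian subspace $\mf l\subset\mf d$ such
that the set $\mc P_{\mf l}=\{u\in\mc P\mid\mf s_u\cap\mf l=0\}$ is not empty.
\end{definition}

The set $\mc P_{\mf l}$ is ample. For $u\in\mc P_{\mf l}$ we have
$\mf d=\mf s_u\oplus\mf l$, so every compactly supported $\xi$ has a unique lift
with $\hat\theta\in\mf l$. Using these lifts, we define the bracket of linear
functionals by
$$
\pi_{\mf l}(\xi_1,\xi_2)=\int\xi_2\cdot X_1\,dx\,.
$$
It is skewsymmetric, because \eqref{eq:green} gives
$\pi_{\mf l}(\xi_1,\xi_2)+\pi_{\mf l}(\xi_2,\xi_1)
=(\hat\theta_1|\hat\theta_2)=0$. Its kernel is the distribution
$\{u_i(x),u_j(y)\}$, and the Jacobi identity for this distribution is the
vanishing of
$$
J(\xi_1,\xi_2,\xi_3)=X_1\big(\pi_{\mf l}(\xi_2,\xi_3)\big)+\text{cyclic}\,.
$$
If $J=0$ on $\mc P_{\mf l}$, we say that $\pi_{\mf l}$ is a \emph{Poisson
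bracket}. In case (II), $X_1$ need not have compact support. But then
$\pi_{\mf l}(\xi_2,\xi_3)$ depends only on $u$ near the supports of $\xi_2$ and
$\xi_3$, so the derivative is defined by cutting off $X_1$.

\begin{lemma}\label{lem:J}
\begin{enumerate}[(a)]
\item
We have $J(\xi_1,\xi_2,\xi_3)=\int\theta_3\cdot B(\theta_1,\theta_2)\,dx$.
\item
There is $u\in\mc P_{\mf l}$ for which the map $\xi\mapsto\hat\theta$ is onto
$\mf l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ have compact support. The derivation of \eqref{eq:variation} is valid
for smooth lifts. The boundary values of $Y(\varphi_1)$ lie in $\mf l$, since
$\mf l$ does not depend on $u$. As $\mf l$ is isotropic, integration gives
$$
Y\big(\pi_{\mf l}(\xi_1,\xi_2)\big)=\int\theta_2\cdot L_Y\theta_1\,dx\,.
$$
Hence $J$ is the integral of the left side of \eqref{eq:cyclic}. To prove (a) we
check that the expression \eqref{eq:T} has compact support. This is clear for
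the two terms containing $\xi_3$. In case (I) the other two terms are linear in
$X_2$ or $X_3$, which have compact support. In case (II) we have $\eta_{X_2}=0$.
Moreover $C_Y=0$, so every term of $q$ contains $\xi_1$, $\xi_2$ or one of their
derivatives.

For (b), choose $u\in\mc P_{\mf l}$ and a bounded interval $I$ on which
$\Delta_1(u)$ has no zeros. Given $(a_-,a_+)\in\mf l$, let $\psi_\pm$ be the
solution of $C\psi=0$ which equals $a_\pm$ near $\pm\infty$. Let $c$ be a
function which passes from $0$ to $1$ within a compact subset of $I$, and let
$\zeta=(0,(1-c)\psi_-+c\psi_+)$. By \eqref{eq:Pi}, $\Pi\zeta$ is a lift of a
compactly supported function, and its boundary value is $(a_-,a_+)$.
\end{proof}

\subsection{The boundary term}

Suppose that $H$ is a Poisson structure. For $a,b\in\mf g$ define
\begin{equation}\label{eq:lie}
[a,b]=\gamma\big((0,a),(0,b)\big)\,,
\end{equation}
evaluated at $u_0$ in case (I). Let us check that $[a,b]\in\mf g$. In case (I)
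we have $W=0$ and $X_1=X_2=0$ at $u_0$, so the last $d$ entries of \eqref{eq:B}
vanish. Then \eqref{eq:structure} gives $C_0[a,b]=0$. In case (II) we have
$\Gamma((0,a),(0,b))=0$, and again the last $d$ entries of \eqref{eq:B} vanish.
So $[a,b]\in\mc V^d$ is annihilated by $\partial$, i.e. it is constant. We
extend the skewsymmetric bracket \eqref{eq:lie} to $\mf d$ componentwise.

\begin{theorem}\label{thm:line}
Assume (I) or (II), and let $\mf l$ be a boundary condition.
\begin{enumerate}[(a)]
\item
If $H$ is a Poisson structure, then
\begin{equation}\label{eq:anomaly}
J(\xi_1,\xi_2,\xi_3)=\big([\hat\theta_1,\hat\theta_2]\,\big|\,\hat\theta_3\big)\,.
\end{equation}
Moreover, the form $\langle[a,b],c\rangle$ on $\mf g$ is totally skewsymmetric.
\item
$\pi_{\mf l}$ is a Poisson bracket if and only if $H$ is a Poisson structure and
$[\mf l,\mf l]\subset\mf l$.
\end{enumerate}
\end{theorem}
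\begin{proof}
By Lemma \ref{lem:J}(a), \eqref{eq:structure} and \eqref{eq:green},
$$
J=\int\theta_3\cdot E\gamma(\theta_1,\theta_2)\,dx
=\big\langle\varphi_3,\gamma(\theta_1,\theta_2)\big\rangle
\Big|_{-\infty}^{+\infty}\,.
$$
Near $\pm\infty$ we have
$\gamma(\theta_1,\theta_2)=[\varphi_{1,\pm},\varphi_{2,\pm}]$, which gives
\eqref{eq:anomaly}. The antidiagonal $\{(-a,a)\}$ is a boundary condition, since
$\mf s_u$ is the diagonal for $u=u_0$ in case (I), and for all $u$ in case (II).
For this boundary condition, \eqref{eq:anomaly} reads
$J=2\langle[a_1,a_2],a_3\rangle$, where $a_i=\varphi_{i,+}$. The $a_i$'s are
arbitrary by Lemma \ref{lem:J}(b), and $J$ is totally skewsymmetric by its
definition. This proves (a).

A compactly supported lift satisfies every boundary condition. So, if $J=0$,
then $H$ is a Poisson structure by Lemma \ref{lem:J}(a) and Proposition
\ref{prop:test}. If $H$ is a Poisson structure, then \eqref{eq:anomaly} and
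Lemma \ref{lem:J}(b) show that $J=0$ if and only if
$[\mf l,\mf l]\subset\mf l^\perp=\mf l$.
\end{proof}

\begin{remark}
In case (I) we do not assert that \eqref{eq:lie} satisfies the Jacobi identity,
and the theorem does not need it. The diagonal of $\mf d$ is always closed under
the bracket. Hence a Poisson structure always gives a Poisson bracket on the set
where the monodromy of $C$ does not have the eigenvalue $1$. In case (II) this
set is empty, unless $d=0$.
\end{remark}

\subsection{Weakly non-local operators}

In case (II) we have $\mf g=\mb R^d$. For $a\in\mf g$ let
$w_a=W^Ta\in\mc V^\ell$; these are the \emph{tails} of $H$. The presentation is
minimal if and only if $a\mapsto w_a$ is injective. Indeed, the vectors
$c\in\mc K^d$ with $(\partial^nW)^Tc=0$ for all $n$ form a $\partial$-stable
subspace, and the reduced echelon basis of such a subspace is constant.

Here $\mf s_u$ is the diagonal. So $\mc P_{\mf l}=\mc P$, and the boundary
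conditions are the subspaces
$$
\mf l_r=\big\{\big((r-\tfrac12)a,(r+\tfrac12)a\big)\ \big|\ a\in\mf g\big\}\,,
$$
where $r\in\operatorname{End}\mf g$ is skewsymmetric with respect to
$\langle\cdot\,,\cdot\rangle$. The lift of $\xi$ is
$$
\varphi(x)=\int\big(\tfrac12\sgn(x-y)+r\big)\eta^{-1}(W\xi)(y)\,dy\,,
$$
and it corresponds to $a=\eta^{-1}\int W\xi\,dx$. The choice made in \cite{MN01}
and \cite{CLV20} is $r=0$.

\begin{corollary}\label{cor:weak}
Let $H$ be a weakly non-local Poisson structure, as in (II).
\begin{enumerate}[(a)]
\item
We have $w_a(w_b)-w_b(w_a)=w_{[a,b]}$. In particular, $\mf g$ is a Lie algebra,
and $\langle\cdot\,,\cdot\rangle$ is an invariant form on it.
\item
$\pi_{\mf l_r}$ is a Poisson bracket if and only if $r$ satisfies the modified
classical Yang-Baxter equation
\begin{equation}\label{eq:YB}
[ra,rb]-r\big([ra,b]+[a,rb]\big)=-\tfrac14[a,b]\,,\qquad a,b\in\mf g\,.
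\end{equation}
\item
For $r=0$ we have $J=\frac14\langle[a_1,a_2],a_3\rangle$, where
$a_i=\eta^{-1}\int W\xi_i\,dx$. This bracket is Poisson if and only if the tails
commute.
\item
If $\eta$ is definite and the tails do not commute, then no boundary condition
gives a Poisson bracket.
\end{enumerate}
\end{corollary}
\begin{proof}
The formula in (a) consists of the first $\ell$ entries of \eqref{eq:structure}
for the lifts $(0,a)$ and $(0,b)$. Since $a\mapsto w_a$ is injective, $\mf g$ is
a Lie algebra. Invariance is contained in Theorem \ref{thm:line}(a).

Substituting $\hat\theta_i=((r-\frac12)a_i,(r+\frac12)a_i)$ in
\eqref{eq:anomaly}, we get
$$
J=\big\langle[ra_1,ra_2]-r\big([ra_1,a_2]+[a_1,ra_2]\big)
+\tfrac14[a_1,a_2]\,,\,a_3\big\rangle\,.
$$
This and Lemma \ref{lem:J}(b) give (b) and (c).

Part (d) amounts to a known fact about \eqref{eq:YB}, cf. \cite{ARZ26}; here is
a short proof. Changing the sign of the form if necessary, choose an orthonormal
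basis $\{f_i\}$ of $\mf g$. Let
$S=\sum_{i,j}\langle[rf_i,rf_j],[f_i,f_j]\rangle$. Pair \eqref{eq:YB} for
$(f_i,f_j)$ with $[f_i,f_j]$, and sum over $i,j$. By invariance and by the
skewsymmetry of $r$, each of the three terms on the left contributes $S$. So
$$
3S=-\tfrac14\sum_{i,j}\big|[f_i,f_j]\big|^2\,.
$$
On the other hand, the Jacobi identity gives
$$
S=\Big|\sum_i[rf_i,f_i]\Big|^2-\sum_{i,j}\langle[rf_i,f_j],[rf_j,f_i]\rangle\,.
$$
The last sum equals $S$, because the tensor $\sum_jrf_j\otimes f_j$ is
skewsymmetric. Hence $S\geq0$, and $\mf g$ is abelian.
\end{proof}

\begin{remark}
By Theorem \ref{thm:line}(b) and Corollary \ref{cor:weak}(c), the sign kernel
gives a Poisson bracket exactly when $H$ is a Poisson structure \emph{and} its
tails commute. Thus the equivalence stated in \cite{CLV20} holds for operators
with commuting tails, such as the operators with a single tail which are worked
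out there. It fails for the examples of Section \ref{sec:ex}.
\end{remark}

\begin{remark}
Formula \eqref{eq:anomaly} shows that $J$ vanishes as soon as one of its
arguments satisfies $\int W\xi\,dx=0$. This explains why the defect is not seen
in computations with integrals of motion of the tails. On the circle, the same
condition on $\xi_f$ characterizes the Hamiltonian functionals. So, in the weakly
non-local case, Theorem \ref{thm:circle}(a) gives a Poisson bracket on the
$\mf g$-invariant functionals with a smooth gradient.
\end{remark}

\section{Examples: Dorfman's operator and Dirac reductions of current algebras}
\label{sec:ex}

\subsection{Dorfman's operator}

The scalar operator
$$
H=\partial^{-1}\circ u'\partial^{-1}\circ u'\partial^{-1}
=\tfrac12u^2\partial^{-1}-u\partial^{-1}\circ u+\tfrac12\partial^{-1}\circ u^2
$$
is a Poisson structure \cite{Dor93,DSK13}. The second expression follows from
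$\partial^{-1}\circ f'\partial^{-1}=f\partial^{-1}-\partial^{-1}\circ f$. It is a
minimal presentation with $\Delta=1$, $P=0$ and
$$
W=\begin{pmatrix}1\\u\\u^2\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&0&2\\0&-1&0\\2&0&0\end{pmatrix}.
$$
The tails $1,u,u^2$ span $\mf g=\mf{sl}_2(\mb R)$. For $r=0$ the kernel of $H$
is $\frac14\sgn(x-y)(u(x)-u(y))^2$, and Corollary \ref{cor:weak}(c) gives
$$
J(\xi_1,\xi_2,\xi_3)=\frac18\det\Big(\int u^{k-1}\xi_i\,dx\Big)_{i,k=1}^3\neq0\,.
$$
The matrix $r=\operatorname{diag}(-\frac12,0,\frac12)$ solves \eqref{eq:YB}. It
gives the kernel
$$
\tfrac14\sgn(x-y)\big(u(x)-u(y)\big)^2+\tfrac14\big(u(x)^2-u(y)^2\big)\,,
$$
which therefore satisfies the Jacobi identity. Up to normalization, this is the
bracket studied in \cite{MSTS08}.

\subsection{Current algebras}

Let $\mf a$ be a finite-dimensional Lie algebra with a positive definite
invariant form. Let $\mf a=\mf m\oplus\mf h$ be an orthogonal decomposition into
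subspaces, and let $u$ take values in $\mf m$. In orthonormal bases, the
operator $L=\partial+\ad u$ has the block form of Section 3. Its Schur
complement $H$ is the Dirac reduction, in the sense of \cite{DSKV14}, of the
affine PVA of $\mf a$ by the currents of $\mf h$.

We have $L_Y=\ad Y$ and
$\Gamma(\theta_1,\theta_2)=\pr_{\mf m}[\theta_1,\theta_2]$. Since $L$ is a
derivation of the pointwise bracket,
$$
B(\theta_1,\theta_2)=L[\theta_1,\theta_2]-L\pr_{\mf m}[\theta_1,\theta_2]
=E\pr_{\mf h}[\theta_1,\theta_2]\,.
$$
So \eqref{eq:structure} holds with $\gamma=\pr_{\mf h}[\theta_1,\theta_2]$, and
$H$ is a Poisson structure. In general $C=\partial+\pr_{\mf h}\ad u$ depends on
$u$, and $W$ vanishes at $u_0=0$. Whenever this presentation is minimal, we are
in case (I), with $\mf g=\mf h$ and the projected bracket.

Suppose now that $\mf h$ is a subalgebra which acts faithfully on $\mf m$. Then
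$C=\partial$, the tails are $w_a=[u,a]$, and the presentation is minimal. The
Lie algebra $\mf g=\mf h$ has a definite form, so Corollary \ref{cor:weak}(d)
applies as soon as $\mf h$ is not abelian.

For $\mf a=\mf{so}_{n+1}$ and $\mf h=\mf{so}_n$ we obtain the Hamiltonian
operator of the vector mKdV equation \cite{SW03},
$$
H=\partial+\sum_{i<j}(J_{ij}u)\,\partial^{-1}\circ(J_{ij}u)^T\,,\qquad
J_{ij}=e_ie_j^T-e_je_i^T\,.
$$
For $\mf a=\mf{su}_{n+1}$ and $\mf h=\mf u_n$ we obtain the second Hamiltonian
operator of the $n$-component NLS equation. Both operators define non-local
PVAs, and both define Poisson brackets on the $\mf h$-invariant functionals on
the circle. On the line, the first one for $n\geq3$ and the second one for
$n\geq2$ violate the Jacobi identity for every boundary condition.

\end{document}
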